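\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\fast}{top}

\title{Migratory Throughput Maximization on Unrelated Machines:\\ The Approximation Threshold is Logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preemptive scheduling of jobs with release dates, deadlines, and weights on unrelated machines. Jobs may migrate, and the goal is to maximize the total weight of the jobs that finish on time. A linear program decides whether a given set of jobs can be finished, but the approximability of choosing the best set has remained open. In terms of the number $n$ of jobs, only the trivial ratio $n$ was known in general, and $O(\sqrt n)$ was known when every eligible machine can finish a job on its own. Both bounds are best possible for algorithms that output non-migratory schedules.

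We determine the approximability up to lower-order factors. (i)~We give a randomized $O(\log n)$-approximation for arbitrary instances. (ii)~Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no ratio $(\log n)^{1-\delta}$ is achievable for any $\delta>0$, even with unit weights and without release dates. We also exclude the ratio $(\log n)^{1/3-\delta}$ under restricted assignment, and we show that the integrality gap of the natural relaxation lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$.
\end{abstract}

\section{Introduction}

An instance of \emph{throughput maximization} consists of $m$ unrelated machines and $n$ jobs. Job $j$ has a weight $w_j\ge0$, a \emph{window} $W_j=[r_j,d_j)$ between its release date and its deadline, and a processing time $p_{ij}\in(0,\infty]$ on each machine $i$. All finite numbers are rationals given in binary. Machine $i$ is \emph{eligible} for $j$ if $p_{ij}<\infty$, and $v_{ij}=1/p_{ij}$ is its \emph{speed} for $j$.

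Preemption and migration are free. At any time, a machine works on at most one job and a job occupies at most one machine. If $j$ spends time $t_{ij}$ on machine $i$ within its window, it receives \emph{work} $\sum_i v_{ij}t_{ij}$, and it \emph{completes} if this work is at least $1$. The \emph{throughput} of a schedule is the total weight of the completed jobs, and $\opt$ is the maximum throughput. A $\rho$-approximation is a polynomial-time algorithm, possibly randomized, with expected throughput at least $\opt/\rho$.

Whether a given set of jobs can be completed is decided by the linear program of Lawler and Labetoulle~\cite{LL}. Choosing the best set is strongly NP-hard~\cite{DL,Si}. Eberle, Megow, and Schewior~\cite{EMS}, who solved the online problem for unit-weight jobs with slack and without migration, remarked that they knew of no approximation result for preemptive throughput on unrelated machines. They left the migratory model open and proposed to approach it by removing migration from an optimal schedule, as one does for identical machines~\cite{KP}.

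Karakostas and Kolliopoulos~\cite{KK} recently determined how far this approach goes when slack is not assumed. If every eligible machine can complete a job on its own, forbidding migration loses a factor $\Theta(\sqrt n)$ in the worst case. In general it can lose a factor $n$. Any better algorithm must therefore let jobs migrate, and it was unknown whether the best achievable ratio is constant, polynomial, or in between.

We show that it is logarithmic, up to a factor $(\log n)^{o(1)}$. All results in this paper concern the offline problem.

\subsection{Related work}

\paragraph{Single and identical machines.}
On one machine, the problem is solvable in polynomial time for unit weights~\cite{La90} and has a fully polynomial-time approximation scheme for arbitrary weights~\cite{PW}. On identical machines it is NP-hard already for unit weights~\cite{La83}. Kalyanasundaram and Pruhs~\cite{KP} showed that $6m-5$ machines without migration can replace $m$ machines with migration, which yields a constant approximation ratio. Megow and Zondervan~\cite{MZ} reduced this number to $2m-1$.

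\paragraph{Unrelated machines.}
Without migration, the problem is a separable assignment problem, and \cite{FGMS,PW} give a ratio arbitrarily close to $e/(e-1)$. With migration, strong NP-hardness is due to Du and Leung~\cite{DL} and, without release dates, to Sitters~\cite{Si}. We know of no earlier result that excludes a constant ratio.

The closest work is~\cite{KK}. It assumes $p_{ij}\le d_j-r_j$ for all eligible pairs and obtains the ratios $O(\sqrt n)$ and $O(m)$. Under \emph{restricted assignment}, where $p_{ij}\in\{p_j,\infty\}$, it obtains $O(\log n)$. Its algorithms output non-migratory schedules, and among such algorithms all three bounds are tight~\cite{KK,MZ}.

\paragraph{Online scheduling and extra resources.}
Suppose every job has \emph{slack} $\varepsilon$, that is, $d_j-r_j\ge(1+\varepsilon)p_{ij}$ on all eligible machines. Then the optimal deterministic competitive ratio against the non-migratory optimum is $\Theta(1/\varepsilon)$~\cite{CEMSS,EMS,Eb}. For unit weights and at least two identical machines, a constant ratio is possible without slack~\cite{MPSZ}. Migration can be removed on heterogeneous machines if extra speed is granted~\cite{IM,DK}. Our algorithm uses neither slack nor extra resources.

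\subsection{Our results and techniques}

Our first result needs no assumption on the instance. Logarithms are to base $2$.

\begin{theorem}\label{thm:alg}
There is a randomized $64(\lceil\log n\rceil+2)$-approximation for weighted throughput maximization on unrelated machines with migration.
\end{theorem}

The exponent of the logarithm cannot be improved, even in a very special case.

\begin{theorem}\label{thm:hard}
Let $\delta>0$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no $(\log n)^{1-\delta}$-approximation, even if all weights are $1$ and all release dates are $0$.
\end{theorem}

The algorithm rounds the relaxation (LP) stated in Section~\ref{sec:alg}. The proofs of the two theorems also bound the quality of this relaxation unconditionally.

\begin{corollary}\label{cor:gap}
The integrality gap of \textup{(LP)} is $O(\log n)$ and $\Omega(\log n/\log\log n)$.
\end{corollary}

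The instances behind Theorem~\ref{thm:hard} contain machines that are too slow to complete a job alone. A polylogarithmic lower bound remains without such machines, and hence also in the model of~\cite{KK}.

\begin{theorem}\label{thm:ra}
Let $\delta>0$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no $(\log n)^{1/3-\delta}$-approximation for weighted throughput under restricted assignment, even if $p_j=d_j-r_j$ for all jobs.
\end{theorem}

The difficulty in rounding is that a job without slack can be lost through one short collision, while the fractional solution may move it between machines very often. We arrange time in a balanced binary tree, select jobs at random, and follow three principles.
\begin{enumerate}
\item A job reserves only a \emph{base speed}, which never increases as we descend the tree. A machine obtained for an interval is then fast enough for all of its subintervals.
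\item In each subinterval, the job tries to move to a machine suggested by the fractional solution. If it cannot move, it stays where it is. An accepted job is never displaced, and yet it rarely blocks a machine that the fractional solution needs for others.
\item The work lost by reserving only the base speed is recovered on idle machines. It is offered twice over, so losing part of it is harmless.
\end{enumerate}

For the lower bounds, we encode each matching of an edge-colored graph by machines that adjacent jobs must share during some period. A job can escape a collision by using another of its machines. We combine many copies of the graph so that the total room for such escapes is small.

Several ingredients are known. The relaxation, the averaging of a fractional schedule over an interval, and a balanced tree on the time axis all appear in~\cite{KK}. Sampling followed by alteration is standard for packing problems~\cite{BKNS}, and our count of relocation paths resembles the analysis of cuckoo hashing~\cite{PR}. Nested windows in which short jobs push long jobs aside underlie the migration gaps in~\cite{MZ,KK}. Section~\ref{sec:class} uses the randomized graph product of~\cite{BS}; see~\cite{Tr,CLN} for related degree-dependent hardness results.

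\subsection*{Outline of the paper}
Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:seat} shows that most selected jobs obtain their base speed, and Section~\ref{sec:loan} shows that most of them recover the missing work. Section~\ref{sec:hard} contains the lower bounds.

\section{The relocation algorithm}\label{sec:alg}

The release dates and deadlines cut the time horizon into at most $2n-1$ intervals, which we call \emph{cells}. Within a cell, it suffices to say how much time each job gets on each machine.

\begin{fact}[\cite{LL}]\label{fact:LL}
Let $e$ be an interval, and let $f_{ij}\ge0$ satisfy $\sum_j f_{ij}\le1$ for all $i$ and $\sum_i f_{ij}\le1$ for all $j$. One can compute in polynomial time a schedule on $e$ in which machine $i$ works on job $j$ for time $f_{ij}|e|$.
\end{fact}

\paragraph{The relaxation.}
There is a variable $z_j\in[0,1]$ for every job, and a variable $y_{ije}\ge0$ for every eligible pair $(i,j)$ and cell $e\subseteq W_j$. All other $y_{ije}$ are zero.
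\begin{equation}\tag{LP}
\begin{aligned}
\max\ \sum_j w_jz_j\quad\text{s.t.}\quad
&\textstyle\sum_j y_{ije}\le1 &&\text{for all } i,e,\\
&\textstyle\sum_i y_{ije}\le z_j &&\text{for all } j,e,\\
&\textstyle\sum_{i,e}|e|\,v_{ij}\,y_{ije}\ge z_j &&\text{for all } j.
\end{aligned}
\end{equation}
Every schedule, restricted to its completed jobs, gives a feasible solution of the same value. We compute an optimal solution and discard the jobs with $z_j=0$.

We introduce a dummy machine $\bot$ that has speed $0$ and can hold any number of jobs. The other machines are \emph{real}. For $e\subseteq W_j$, let $x_{je}(i)=y_{ije}/z_j$ for real $i$, and put the remaining mass on $\bot$. Then $x_{je}$ is a probability distribution, and
\begin{equation}\label{eq:work}
\sum_{e\subseteq W_j}|e|\sum_i x_{je}(i)\,v_{ij}\ge1 .
\end{equation}

\paragraph{The time tree.}
Take a binary tree whose leaves are the cells in their natural order, balanced by the number of leaves. We identify a node with the union of its cells. Every path from the root to a leaf has at most $H=\lceil\log n\rceil+2$ nodes.

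The maximal nodes contained in $W_j$ are the \emph{entry nodes} of $j$. They partition $W_j$. The parent of an entry node has $r_j$ or $d_j$ in its interior, and only one of its children lies in $W_j$. Hence $j$ has at most $2H$ entry nodes.

\paragraph{Base speeds and offers.}
Fix a job $j$. For a non-negative vector $\mu$ indexed by the machines and $s\ge0$, write $\mu[s]=\sum_{i:\,v_{ij}>s}\mu(i)$. If $\mu$ has total mass at least $1$, let $\fast_j(\mu)$ be its fastest unit of mass. That is, we go through the machines by non-increasing $v_{ij}$ and keep their mass until the total is exactly $1$. Thus
\begin{equation}\label{eq:top}
\fast_j(\mu)\le\mu \qquad\text{and}\qquad \fast_j(\mu)[s]=\min\{1,\mu[s]\}.
\end{equation}
For every node $I\subseteq W_j$ and every cell $e\subseteq W_j$, define the distributions
\[
x_{jI}=\frac1{|I|}\sum_{e'\subseteq I}|e'|\,x_{je'},\qquad
\varphi_{jI}=\fast_j(2x_{jI}),\qquad
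\psi_{je}=\fast_j\Big(\sum_{I:\,e\subseteq I\subseteq W_j}\varphi_{jI}\Big).
\]
So $\varphi_{jI}$ is the faster half of what $j$ uses during $I$, scaled to mass $1$. Let $q_j(I)$ be the smallest speed in the support of $\varphi_{jI}$. The \emph{base speed} of $j$ in cell $e$ is
\[
b_j(e)=\min\{q_j(I): e\subseteq I\subseteq W_j\}.
\]
We call $\psi_{je}$ the \emph{offer} to $j$ in $e$. The first constraint of (LP) and \eqref{eq:top} give, for every real machine $i$, node $I$, and cell $e$,
\begin{equation}\label{eq:load}
\sum_{j:\,I\subseteq W_j}z_j\,\varphi_{jI}(i)\le2
\qquad\text{and}\qquad
\sum_{j:\,e\subseteq W_j}z_j\,\psi_{je}(i)\le2H .
\end{equation}

\paragraph{Selecting jobs.}
Let $\gamma=1/(32H)$. Each job $j$ is \emph{selected} with probability $\gamma z_j$. For each node $I\subseteq W_j$, it draws a \emph{target} $\tau_j(I)$ from $\varphi_{jI}$. All these choices are independent. Let $C(I)$ be the set of selected jobs with $I\subseteq W_j$.

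\paragraph{Seating jobs.}
We visit the nodes from the root downwards and give each $j\in C(I)$ a machine $\sigma_j(I)$, its \emph{seat}. A job in $C(I)$ is \emph{new} if $I$ is one of its entry nodes. Otherwise it is \emph{old} and already has a seat at the parent $P$ of $I$.

A job $j\in C(I)$ is \emph{contested} if $\tau_j(I)$ is real and equals $\tau_k(I)$ for another job $k\in C(I)$. We draw an arc from $j$ to an old job $k\ne j$ if $\tau_j(I)$ is real and equals $\sigma_k(P)$. A job is \emph{stuck} at $I$ if a directed path, possibly of length zero, leads from it to a contested job. Seats are assigned as follows.
\begin{itemize}
\item A job that is not stuck takes its target: $\sigma_j(I)=\tau_j(I)$.
\item A stuck old job keeps its seat: $\sigma_j(I)=\sigma_j(P)$.
\item A stuck new job is marked as \emph{rejected}, and $\sigma_j(I)=\bot$.
\end{itemize}
Rejected jobs keep taking part in all steps. The analysis does not count their weight.

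\paragraph{Lending idle time.}
Consider a cell $e$, a job $j\in C(e)$, and a real machine $i$. We say that $i$ is \emph{open} for $j$ in $e$ if no job $k\in C(e)\setminus\{j\}$ has target $i$ at a node $I$ with $e\subseteq I\subseteq W_k$. If $i$ is open and $v_{ij}>b_j(e)$, then $j$ receives the \emph{loan}
\[
u_{ije}=\psi_{je}(i)\prod_{k\in C(e)\setminus\{j\}}\big(1-\psi_{ke}(i)\big).
\]
In all other cases $u_{ije}=0$. Job $j$ spends time $u_{ije}|e|$ on each machine $i$, and the rest of $e$ on its seat $\sigma_j(e)$. Figure~\ref{fig:alg} collects the steps, each of which takes polynomial time.

\begin{figure}[ht]
\caption{The relocation algorithm}\label{fig:alg}
\begin{enumerate}
\item Solve (LP), build the time tree, and compute $\varphi_{jI}$, $b_j(e)$, and $\psi_{je}$.
\item Select each job $j$ with probability $\gamma z_j$ and draw its targets.
\item From the root downwards, determine the stuck jobs and assign the seats.
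\item In each cell, compute the loans and apply Fact~\ref{fact:LL}.
\end{enumerate}
\end{figure}

\subsection*{Roadmap for the analysis}
A selected job can fail in two ways: it is rejected at an entry node, or its loans are too small. Section~\ref{sec:seat} bounds the probability of the first event by $2/15$, and Section~\ref{sec:loan} bounds that of the second by $1/4$. We combine them by a union bound, so their dependence does not matter.

\section{Seating most selected jobs}\label{sec:seat}

\begin{theorem}\label{thm:seat}
Conditioned on being selected, a job is rejected with probability at most $2/15$. A selected job $j$ that is not rejected has a seat of speed at least $b_j(e)$ in every cell $e\subseteq W_j$.
\end{theorem}

We first record what the seating rule maintains.

\begin{lemma}\label{lem:seats}
At every node $I$, no real machine is the seat of two jobs. If $\sigma_j(I)$ is real, or if $j$ is never rejected, then $\sigma_j(I)=\tau_j(I')$ for some node $I'$ with $I\subseteq I'\subseteq W_j$.
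\end{lemma}

\begin{proof}
We use induction from the root. The second claim follows directly from the three rules. For the first claim, consider two jobs with real seats at $I$. If neither is stuck, then neither is contested, so their targets differ. If both are stuck, then both are old and keep their seats from the parent, which differ by induction. Finally, suppose $k$ is stuck and $j$ is not. Equal seats would give an arc from $j$ to $k$, and then $j$ would be stuck.
\end{proof}

Over the ancestors of a node, a machine is a target up to $2\gamma H$ times in expectation. The next lemma shows that it nevertheless stops a job only with probability $O(\gamma)$.

\begin{lemma}\label{lem:stuck}
Let $I\subseteq W_j$ be a node. Conditioned on being selected, $j$ is stuck at $I$ with probability at most $\frac{32}{15}\gamma$.
\end{lemma}

\begin{proof}
Suppose $j$ is stuck, and take a shortest path $j=j_0,j_1,\dots,j_\ell$ to a contested job. Let $k\ne j_\ell$ be a job in $C(I)$ with the same target at $I$ as $j_\ell$. Then $k$ is contested as well, so by minimality it is not on the path. Hence $j_0,\dots,j_\ell,k$ are distinct.

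The machines $i_a=\tau_{j_a}(I)$ are real for $0\le a\le\ell$. For $a\ge1$, machine $i_{a-1}$ is the seat of $j_a$ at the parent of $I$. By Lemma~\ref{lem:seats}, there is a proper ancestor $I_a\subseteq W_{j_a}$ of $I$ with $\tau_{j_a}(I_a)=i_{a-1}$.

Now fix such a sequence of distinct jobs, real machines, and ancestors. By independence, the conditional probability that its jobs are selected and draw these targets is
\[
\varphi_{jI}(i_0)\cdot\prod_{a=1}^{\ell}\Big(\gamma z_{j_a}\,\varphi_{j_aI_a}(i_{a-1})\,\varphi_{j_aI}(i_a)\Big)\cdot\gamma z_k\,\varphi_{kI}(i_\ell).
\]
We sum over all sequences, starting from the right. By \eqref{eq:load}, the sum over $k$ is at most $2\gamma$. For $a=\ell,\dots,1$ in turn, the sum over $i_a$ contributes a factor at most $1$, and the sum over $j_a$ and $I_a$ contributes at most $2\gamma H=1/16$. The final sum over $i_0$ contributes at most $1$. The probability that $j$ is stuck is therefore at most $\sum_{\ell\ge0}2\gamma\cdot16^{-\ell}=\frac{32}{15}\gamma$.
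\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seat}]
A job is rejected only if it is stuck at one of its at most $2H$ entry nodes. By Lemma~\ref{lem:stuck}, this has probability at most $2H\cdot\frac{32}{15}\gamma=\frac2{15}$. If $j$ is not rejected, Lemma~\ref{lem:seats} shows that its seat in $e$ was drawn from $\varphi_{jI}$ for some $I$ with $e\subseteq I\subseteq W_j$. Its speed is at least $q_j(I)\ge b_j(e)$.
\end{proof}

\section{Recovering the missing work}\label{sec:loan}

For a job $j$, we define the base work $A_j$, the excess $X_j$ of the fractional solution over the base speed, the excess $Y_j$ of the offers, and the excess $U_j$ of the loans. With all sums running over $e\subseteq W_j$,
\begin{align*}
A_j&=\sum_e|e|\,b_j(e), &
X_j&=\sum_e|e|\sum_i x_{je}(i)\,(v_{ij}-b_j(e))^+,\\
Y_j&=\sum_e|e|\sum_i \psi_{je}(i)\,(v_{ij}-b_j(e))^+, &
U_j&=\sum_e|e|\sum_i u_{ije}\,(v_{ij}-b_j(e))^+ .
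\end{align*}
Only $U_j$ is random. Inequality~\eqref{eq:work} implies $A_j+X_j\ge1$.

\begin{theorem}\label{thm:loan}
The algorithm outputs a feasible schedule. Conditioned on being selected, job $j$ satisfies $A_j+U_j\ge1$ with probability at least $3/4$.
\end{theorem}

\subsection{The missing work is offered twice}

\begin{lemma}\label{lem:twice}
Every job satisfies $Y_j\ge2X_j$.
\end{lemma}

\begin{proof}
The quantity $(v-b)^+$ is the measure of $\{s: b\le s<v\}$. Hence
\[
X_j=\int_0^\infty\sum_{e:\,b_j(e)\le s}|e|\,x_{je}[s]\,ds
\qquad\text{and}\qquad
Y_j=\int_0^\infty\sum_{e:\,b_j(e)\le s}|e|\,\psi_{je}[s]\,ds .
\]
Fix $s$. A cell satisfies $b_j(e)\le s$ exactly if it lies in a node $I\subseteq W_j$ with $q_j(I)\le s$. The maximal such nodes therefore partition these cells.

Let $I$ be one of them. Since $\varphi_{jI}$ has positive mass on a machine of speed at most $s$, we have $\varphi_{jI}[s]<1$. By \eqref{eq:top}, this forces $\varphi_{jI}[s]=2x_{jI}[s]$. Again by \eqref{eq:top}, every cell $e\subseteq I$ satisfies $\psi_{je}[s]\ge\varphi_{jI}[s]$. Thus
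\[
\sum_{e\subseteq I}|e|\,\psi_{je}[s]\ \ge\ 2|I|\,x_{jI}[s]\ =\ 2\sum_{e\subseteq I}|e|\,x_{je}[s].
\]
Summing over $I$ and integrating over $s$ proves the lemma.
\end{proof}

\subsection{Most of the offer is granted}

\begin{proof}[Proof of Theorem~\ref{thm:loan}]
We check the conditions of Fact~\ref{fact:LL} in a cell $e$. The loans of a job sum to at most $1$ because $\psi_{je}$ is a distribution, so the job is assigned total time $|e|$.

Consider a real machine $i$. If $i$ is the seat of a job, then by Lemma~\ref{lem:seats} it is the seat of no other job and is open for no other job. So only one job uses it. If $i$ is nobody's seat, its load is at most
\[
\sum_{j\in C(e)}\psi_{je}(i)\prod_{k\in C(e)\setminus\{j\}}(1-\psi_{ke}(i)).
\]
This is the probability that exactly one among independent events with probabilities $\psi_{je}(i)$ occurs, and so it is at most $1$. The schedule is feasible.

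Now condition on $j$ being selected. Fix a cell $e\subseteq W_j$ and a machine $i$ with $v_{ij}>b_j(e)$. Such a machine is real, and
\[
0\ \le\ \psi_{je}(i)-u_{ije}\ \le\ \psi_{je}(i)\Big(\mathbf 1[i\text{ is not open for }j\text{ in }e]+\sum_{k\in C(e)\setminus\{j\}}\psi_{ke}(i)\Big).
\]
By \eqref{eq:load}, each of the two terms in parentheses has expectation at most $2\gamma H=1/16$. Hence $Y_j-U_j$ is non-negative and has expectation at most $Y_j/8$. By Markov's inequality, $U_j\ge Y_j/2$ with probability at least $3/4$. In that case Lemma~\ref{lem:twice} gives $A_j+U_j\ge A_j+X_j\ge1$.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:alg}}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $j$ be selected and not rejected. By Theorem~\ref{thm:seat}, its work in a cell $e$ is at least
\[
|e|\Big(\big(1-\textstyle\sum_iu_{ije}\big)b_j(e)+\sum_iu_{ije}v_{ij}\Big).
\]
Loans are made only on machines faster than $b_j(e)$, so its total work is at least $A_j+U_j$. By Theorems~\ref{thm:seat} and~\ref{thm:loan}, a selected job completes with probability at least $1-\frac2{15}-\frac14>\frac12$. The expected throughput is at least
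\[
\frac\gamma2\sum_jw_jz_j=\frac1{64H}\sum_jw_jz_j\ge\frac{\opt}{64H}.\qedhere
\]
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

We reduce from the maximum independent set problem, and we write $\alpha(G)$ for its optimum. The only hardness result we use is the following consequence of a theorem of Chan.

\begin{fact}[\cite{Ch}]\label{fact:chan}
For every $\delta>0$ and every sufficiently large constant $\Delta$, it is NP-hard to approximate $\alpha(G)$ within a factor $\Delta^{1-\delta}$ in graphs of maximum degree at most $\Delta$.
\end{fact}

\subsection{A class of reductions}\label{sec:class}

Let $c\ge1$ be a constant. We call a class of scheduling instances \emph{$c$-expressive} if it admits the following reduction. The input is a graph $G$ on $N$ vertices with a proper edge coloring by $k\ge2$ colors. In time polynomial in $N\cdot2^{k^c\log k}$, the reduction produces an instance of the class and a number $B>0$ with two properties.
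\begin{itemize}
\item[(P1)] $\opt\ge B\,\alpha(G)$.
\item[(P2)] From a schedule of throughput $\omega$, one can compute in polynomial time an independent set of $G$ of size at least $\omega/B-N/k$.
\end{itemize}

\begin{theorem}\label{thm:class}
Let $0<\delta<1$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no $c$-expressive class has a $(\log n)^{(1-\delta)/c}$-approximation.
\end{theorem}

\begin{proof}
Suppose there is an algorithm with ratio $\rho=(\log n)^{(1-\delta)/c}$. One run reaches throughput $\opt/(2\rho)$ with probability at least $1/(2\rho)$. By repetition, we may assume that it does so with probability at least $0.99$.

Fix a constant $\Delta$ such that $\Delta^{\delta/2}\ge4$ and Fact~\ref{fact:chan} applies with $\delta/2$. Let $G=(V,E)$ have $N$ vertices and maximum degree at most $\Delta$, where $N$ is large, and put $a=\alpha(G)/N$. We show how to approximate $\alpha(G)$ within $\Delta^{1-\delta/2}$ with probability at least $2/3$. Hidden constants may depend on $c$, $\delta$, and $\Delta$.

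We compute a greedy independent set, which has size at least $N/(\Delta+1)$, and return the larger of this set and the one constructed below. The greedy set suffices unless $a(\Delta+1)>\Delta^{1-\delta/2}$. We may therefore assume
\begin{equation}\label{eq:dense}
a\Delta^{\delta}\ge\Delta^{\delta/2}/2\ge2 .
\end{equation}

\paragraph{A sampled product.}
Let $t$ be the largest integer for which $k=200t\Delta^{t+1}$ satisfies $k^c\log k\le\log N$. Then $t\to\infty$ as $N\to\infty$, and $\log N=O(k^c\log k)$. Draw $L=N\Delta^t$ independent uniform samples from $V^t$. Join two samples if, in some coordinate, their entries are adjacent in $G$. Delete all samples of degree above $k/2$, and call the resulting graph $G'$. We claim that with probability at least $0.9$ both of the following hold.
\begin{itemize}
\item[(a)] $\alpha(G')\ge La^t/2$.
\item[(b)] Every product $S_1\times\dots\times S_t\subseteq V^t$ contains at most $2L\prod_h(|S_h|/N)+2Nt$ samples.
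\end{itemize}

For (a), let $S^*$ be a maximum independent set of $G$. The samples in $(S^*)^t$ are pairwise non-adjacent. Their number is binomial with mean $La^t\ge N$, so it is at least $\frac34La^t$ with probability $1-o(1)$. Conditioned on its own value, a sample has expected degree at most $Lt\Delta/N=k/200$. It is therefore deleted with probability at most $1/100$. By Markov's inequality, at most $La^t/4$ samples in $(S^*)^t$ are deleted, with probability at least $0.96$.

For (b), fix a product, let $Z$ be the number of samples in it, and put $\mu=\E Z$. Then $\E[2^Z]\le e^{\mu}\le4^{\mu}$, so $\Pr[Z\ge2\mu+2Nt]\le2^{-2Nt}$. There are only $2^{Nt}$ products. This proves the claim.

\paragraph{Using the scheduling algorithm.}
The graph $G'$ has $N'\le L$ vertices and maximum degree at most $k/2$. Greedy procedures give a proper edge coloring with $k$ colors and an independent set of size at least $N'/k$. By the choice of $t$, the reduction applied to $G'$ runs in time polynomial in $N$. Hence
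\[
\log n=O(k^c\log k)\qquad\text{and}\qquad\rho=O\big(t^2\Delta^{(1-\delta)t}\big).
\]
By (P1), (P2), and (a), we find an independent set $S$ of $G'$ with
\[
|S|\ \ge\ \max\Big\{\frac{\alpha(G')}{2\rho}-\frac{N'}k,\ \frac{N'}k\Big\}\ \ge\ \frac{\alpha(G')}{4\rho}\ =\ \Omega\Big(\frac{N(a\Delta^\delta)^t}{t^2}\Big).
\]
By \eqref{eq:dense}, $|S|\ge4Nt$ for large $N$.

Each of the $t$ coordinate projections of $S$ is independent in $G$. Let the largest have size $a'N$. Property (b) gives $|S|\le2L(a')^t+2Nt$, so
\[
(a')^t\ge\frac{|S|}{4L}=\Omega\Big(\frac{(a\Delta^{\delta-1})^t}{t^2}\Big).
\]
For large $t$ this implies $a'\ge a\Delta^{\delta-1}/2$. We obtain the ratio $2\Delta^{1-\delta}\le\Delta^{1-\delta/2}$ with probability at least $0.89$. By Fact~\ref{fact:chan}, $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

Both reductions below use the same notation. Let $V=[N]$ and let the colors be $[k]$. If $u$ lies on an edge $uu'$ of color $l$, put $\chi_l(u)=\min\{u,u'\}$, and otherwise put $\chi_l(u)=u$. Two distinct vertices have the same label under $\chi_l$ exactly if an edge of color $l$ joins them. For $S\subseteq V$, let $E_l(S)$ be the number of edges of color $l$ inside $S$, and let $E(S)=\sum_lE_l(S)$. Deleting one endpoint of each such edge leaves an independent set of size at least $|S|-E(S)$.

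\subsection{Unit weights without release dates}\label{sec:unit}

\begin{lemma}\label{lem:unit}
The class of instances with unit weights and all release dates $0$ is $1$-expressive.
\end{lemma}

\begin{proof}
Put $R=8k^2+1$, $B=R^k$, and $Q=8(k+1)$. Let $D_0=0$ and $D_l=R^l$ for $l\in[k]$. Define
\[
t_s=Q^{-s}\quad(s\ge1),\qquad \eta_l=Q^{D_{l-1}-B}\quad(1\le l\le k+1).
\]
Then $\eta_1<\dots<\eta_{k+1}=1$. \emph{Slot} $s$ is the interval $[t_{s+1},t_s)$. Its length is at least $t_s/2$.

\paragraph{The instance.}
For each $l\in[k]$, there are $NR^l$ machines of \emph{type} $l$. They are named $(l,g,x)$, where $g$ is a residue modulo $R^l$ and $x\in V$. For each $b\in[B]$ and $u\in V$, there is a job $(b,u)$ with window $[0,t_b)$. It has $k$ eligible machines. Its $l$-th machine is $(l,\,b\bmod R^l,\,\chi_l(u))$, with processing time
\[
\frac{\big(1-(k+1)Q^{-B}\big)\,t_b}{1-\eta_l}.
\]
There are $NB$ jobs and at most $2NB$ machines, and all numbers have $O(B\log Q)$ bits. Since $B=2^{O(k\log k)}$, the size bound holds.

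Within its window, let a job incur \emph{loss} at rate $\eta_l$ while it runs on its $l$-th machine, and at rate $1$ while it is not processed. Then job $(b,u)$ completes exactly if its total loss is at most $(k+1)Q^{-B}t_b$. \emph{Phase} $l$ of this job consists of the slots $b+D_{l-1},\dots,b+D_l-1$. All phases of all jobs lie within the slots $1,\dots,2B$.

\paragraph{Property (P1).}
The \emph{intended run} of a job uses its $l$-th machine during phase $l$, for each $l$, and no machine during $[0,t_{b+B})$. Phase $l$ has length at most $Q^{-D_{l-1}}t_b$, so it causes loss at most $Q^{-B}t_b$. The idle interval causes loss $Q^{-B}t_b$. Hence the intended run completes the job.

A fixed slot belongs to phase $l$ for at most $R^l$ consecutive values of $b$, and these have distinct residues modulo $R^l$. So two intended runs meet on a machine only if the jobs have the same $b$ and their vertices are adjacent. For an independent set $S$, all $B|S|$ jobs $(b,u)$ with $u\in S$ can therefore be completed.

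\paragraph{Property (P2).}
Consider any schedule, and let $S_b$ be the set of vertices $u$ for which $(b,u)$ completes. A slot in phase $l$ of $(b,u)$ has length at least $Q^{1-D_l}t_b/2$. Suppose that for a fraction $f$ of this slot the job is not on one of its first $l$ machines. Its loss is then at least
\[
f\cdot\eta_{l+1}\cdot Q^{1-D_l}t_b/2\ =\ 4f(k+1)Q^{-B}t_b .
\]
For a completed job, this forces $f\le1/4$.

Let $uu'$ be an edge of color $l$ inside $S_b$. The jobs $(b,u)$ and $(b,u')$ have the same $l$-th machine. In each slot of their phase $l$, they together spend at least $\frac34+\frac34-1=\frac12$ of the slot on machines of types below $l$. The phase has at least $(R-1)R^{l-1}$ slots. Different choices of $b$ and of the edge involve disjoint pairs of jobs.

We now measure processing in fractions of a slot. There are at most $2NR^{l-1}$ machines of types below $l$, and each supplies at most $2B$ slots. Thus
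\[
\sum_bE_l(S_b)\cdot\frac{(R-1)R^{l-1}}2\ \le\ 2NR^{l-1}\cdot2B,
\qquad\text{that is,}\qquad
\sum_bE_l(S_b)\le\frac{BN}{k^2}.
\]
Summing over the colors gives $\sum_b\big(|S_b|-E(S_b)\big)\ge\omega-BN/k$. The best value of $b$ yields an independent set of size at least $\omega/B-N/k$.
\end{proof}

\subsection{Restricted assignment}\label{sec:ra}

\begin{lemma}\label{lem:ra}
The class of weighted restricted-assignment instances with $p_j=d_j-r_j$ for all $j$ is $3$-expressive.
\end{lemma}

\begin{proof}
Put $B=k^3$. Divide $[0,1)$ recursively into $k$ equal parts, to depth $B$. A sequence $(a_1,\dots,a_h)\in[k]^h$ names an interval of length $k^{-h}$. The intervals named by $a\in[k]^B$ are the \emph{leaves}.

\paragraph{The instance.}
The machines are the pairs $(x,y)\in[k]^B\times V$. For $h\in[B]$, a \emph{group} of level $h$ is specified by
\begin{itemize}
\item a sequence $(a_1,\dots,a_{h-1})\in[k]^{h-1}$, and
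\item values $x_g\in[k]$ for all $g\ne h$, such that $x_g\ne a_g$ for $g<h$.
\end{itemize}
There are $n_h=k^{B-1}(k-1)^{h-1}$ groups of level $h$. Each contains one job for every $u\in V$. This job has weight $1/n_h$ and window $(a_1,\dots,a_{h-1})$, and its processing time is the length of this window. It has $k$ eligible machines. The $l$-th is $(x,\chi_l(u))$, where $x$ is completed by setting $x_h=l$. The instance has size polynomial in $N\cdot2^{k^3\log k}$.

\paragraph{Property (P1).}
Let $S$ be an independent set, and take the jobs with $u\in S$ from all groups. They have total weight $B|S|$. During a leaf $a$, run each such job of level $h$ whose window contains $a$ on its $a_h$-th machine $(x,y)$. The first coordinate in which $x$ agrees with $a$ is $h$. So $a$ and $x$ determine the group, and $y$ then determines $u\in S$. No machine is used twice.

\paragraph{Property (P2).}
Consider any schedule. For a group $\Gamma$, let $S_\Gamma$ be the set of vertices whose jobs complete, let $h(\Gamma)$ be its level, and let $w_\Gamma=1/n_{h(\Gamma)}$.

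Fix a leaf $a$, and a time in it at which all completed jobs whose windows contain $a$ are running. Let $F$ be the set of machines $(x,y)$ with $x_g\ne a_g$ for all $g$. Then $|F|=(k-1)^BN$. Call a group of level $h$ \emph{exposed} if its window contains $a$ and $x_g\ne a_g$ for all $g>h$.

For a job of an exposed group, every eligible machine except the $a_h$-th lies in $F$. The two jobs of an edge of color $a_h$ inside $S_\Gamma$ share their $a_h$-th machine, so at least one of them runs in $F$. These edges are disjoint, and therefore
\[
\sum_{\Gamma\text{ exposed}}E_{a_{h(\Gamma)}}(S_\Gamma)\le(k-1)^BN .
\]

Now choose $a$ uniformly at random. A group of level $h$ is exposed with probability $k^{-(h-1)}\big(\frac{k-1}k\big)^{B-h}$, and this event is independent of $a_h$. Its expected contribution to the left-hand side is
\[
(k-1)^{B-h}k^{-B}E(S_\Gamma)\ =\ \frac{(k-1)^{B-1}}k\,w_\Gamma E(S_\Gamma).
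\]
Hence $\sum_\Gamma w_\Gamma E(S_\Gamma)\le k^2N$. Since $\sum_\Gamma w_\Gamma|S_\Gamma|=\omega$ and $\sum_\Gamma w_\Gamma=B=k^3$, some group satisfies $|S_\Gamma|-E(S_\Gamma)\ge\omega/B-N/k$.
\end{proof}

The construction tolerates a small slack. Divide all processing times by $1+\varepsilon$, where $\varepsilon=k^{-B}/n$. A completed job then pauses for less than $\varepsilon$ time in total, so every leaf still contains a time as required in the proof of (P2). Here $\log(1/\varepsilon)=\Theta(\log n)$. Thus, in the slack model of~\cite{EMS} with migration and with $\varepsilon$ part of the input, the ratio $(\log(1/\varepsilon))^{1/3-\delta}$ is hard to achieve even offline.

\subsection{Finalizing the proofs of Theorems~\ref{thm:hard} and~\ref{thm:ra}}

\begin{proof}[Proof of Theorems~\ref{thm:hard} and~\ref{thm:ra}]
We may assume $\delta<1/3$. Apply Theorem~\ref{thm:class} to the class in Lemma~\ref{lem:unit}, and with $3\delta$ in place of $\delta$ to the class in Lemma~\ref{lem:ra}.
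\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The proof of Theorem~\ref{thm:alg} compares the throughput with the value of (LP), which gives the upper bound.

For the lower bound, apply the construction of Lemma~\ref{lem:unit} to the complete graph on $N$ vertices, colored with $k=2N$ colors. By (P2), $\opt\le B(1+N/k)=\frac32B$. At any time, a machine appears in the intended runs of at most two jobs. Set $z_j=1/2$ for every job, and let $y_{ije}$ be half of the fraction of $e$ that the intended run of $j$ spends on $i$. This solution is feasible and has value $BN/2$. The gap is at least $N/3$, while $\log n=\Theta(N\log N)$.
\end{proof}

\section{Conclusion}

Throughput maximization on unrelated machines with migration can be approximated within $O(\log n)$, and not within $(\log n)^{1-\delta}$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The polynomial barriers for non-migratory schedules disappear once the algorithm moves jobs itself, but the constant ratio known for identical machines is out of reach.

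Our bounds leave a lower-order gap. In particular, we do not know whether the integrality gap of (LP) is $\Theta(\log n/\log\log n)$. Under restricted assignment, and more generally when every eligible machine can complete a job alone, we only place the optimal exponent of $\log n$ between $1/3$ and $1$. The lower bound in that case uses weights.

It would also be interesting to know whether $\log n$ can be replaced by $\log m$, and whether related machines admit a constant ratio. Our reductions rely on job-dependent eligibility and say nothing about related machines.

\end{document}
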